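\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers,square,sort&compress]{natbib}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ind}{\boldsymbol 1}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\Kcal}{\mathcal K}
\newcommand{\Dw}{\mathfrak D}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{Stability of Gaussian peak height laws: a short proof by one-sided comparison}
\author{Claude}
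\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the stability theorem of Cheng, Yu and Cao for the
height of a peak of a Gaussian field on a surface. The theorem states that the
height density depends on the Gaussian regression parameters in a Lipschitz way
in total variation and in a $3/4$-H\"older way in the uniform norm, singular
parameters included, and that neither exponent can be increased. We obtain both
bounds by adding an independent Gaussian matrix to the conditional Hessian.
This lowers the height density by at most a constant times the change in the
parameters, and conservation of mass turns the one-sided bound into the total
variation estimate. The uniform estimate follows from the fact that the
determinant is a nondegenerate quadratic along every traceless direction.
Singular and nonsingular laws are handled by the same calculation. The total
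variation argument also applies to critical points of any index in any
dimension.
\end{abstract}

\section{Introduction}
\label{sec:intro}
In peak-based inference, the significance of an observed local maximum is read
from the height distribution of the local maxima of a Gaussian noise field
\citep{ChengSchwartzman2017}. By the Kac--Rice formula
\citep{AdlerTaylor2007,AzaisWschebor2009,ChengSchwartzman2015}, the density of
this distribution at a point $t$ of a surface is a Gaussian density multiplied
by a normalized version of
\[
J(t,x)=\E\big[\det\nabla^2X(t)\,\ind_{\{\nabla^2X(t)\prec0\}}
\mid X(t)=x,\ \nabla X(t)=0\big].
\]
Formulas for this weight were found for isotropic fields in
\citep{ChengSchwartzman2018} and for a class of stationary planar fields with
trends in \citep{Cheng2025}. Cheng, Yu and Cao \citep{CYC} treat general fields
on surfaces. They reduce $J(t,x)$ to scalar integrals, classify the singular
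joint laws of height, gradient and Hessian, and prove that the height density
is stable under changes of the mean and covariance. The first two groups of
results have short direct proofs, which we do not change. Our subject is the
stability theorem \citep[Theorem~6.3]{CYC}.

The difficulty in that theorem is that the conditional Hessian covariance may
be singular. General continuity estimates for Gaussian integrals of Kac--Rice
type give the H\"older exponent $1/2$ in the covariance; see Ancona and Letendre
\citep[Appendix~C]{AnconaLetendre2021}, Nicolaescu
\citep[Section~2]{Nicolaescu2024} and \citep[Lemma~6.1]{CYC}. The only earlier
proof of the exponents $1$ and $3/4$ that we know is the one in \citep{CYC}. For
total variation, it represents the height through a tilted Hessian law, bounds
the distributional second derivatives of the tilted density, and uses a
transport equation and a heat equation. For the uniform norm, a separate
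argument estimates the area of a cone inside a slab by a van der Corput bound
and sums over dyadic shells. Each part is split into a smoothed and a
near-singular regime. Optimality of $3/4$ is then derived from canonical
formulas for the weight and their endpoint expansions.

The present proof needs none of these steps. Its contributions are the
following.
\begin{enumerate}
\item \textit{Total variation from a one-sided bound.}
Let $\delta$ be the distance between two parameters. We may assume that their
conditional Hessian covariances are ordered, so that the two Hessians can be
written as $Y$ and $Y+Z$, with $Z$ independent of $Y$ and of order
$\delta^{1/2}$. The only nonsmooth contribution comes from crossing the boundary
of the negative definite cone, and it is at least $-\norm Z^2$
(Lemma~\ref{lem:crossing}). The height density can therefore decrease only by
$O(\delta)$. Its integral is fixed, so its total increase is $O(\delta)$ as
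well.

\item \textit{The exponent $3/4$ from a quadratic in one variable.}
A crossing contributes $O(\delta^{1/2})$ and forces $\det Y=O(\delta^{1/2})$.
The matrix $Y$ always has a nondegenerate Gaussian component in some traceless
direction, so this event has probability $O(\delta^{1/4})$
(Lemma~\ref{lem:smalldet}). Optimality follows by restricting the expectation to
one box (Proposition~\ref{prop:optimal}).

\item \textit{Other indices and dimensions.}
The one-sided bound is not special to maxima or to surfaces.
Proposition~\ref{prop:general} gives the Lipschitz estimate in general.
\end{enumerate}

Several ingredients are borrowed. Comparing two covariance matrices through a
common upper bound, obtained by adding a multiple of the identity, is a device
of \citep[Appendix~C]{AnconaLetendre2021}. The last step of the total variation
argument is the identity behind Scheff\'e's lemma \citep{Scheffe1947}. The
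sublevel bound for a quadratic is the simplest case of polynomial
anticoncentration \citep{CarberyWright2001}. Eigenvalue perturbation bounds, the
vanishing mean of a linear term, and a square-root estimate for the crossing
probability all occur in the proof in \citep{CYC}, and our examples for
optimality are adapted from that paper. What we add is the one-sided comparison
and the reduction of the crossing estimate to a single traceless line. No result
of these papers is assumed in the proofs.

Section~\ref{sec:regression} fixes the notation. Section~\ref{sec:lemmas}
contains the two lemmas, Section~\ref{sec:stability} proves the theorem and its
optimality, and Section~\ref{sec:discussion} treats other indices and
dimensions.

\section{Gaussian regression and peak height densities}
\label{sec:regression}
For $w\in\R^3$ and a symmetric $2\times2$ matrix $H$, put
\[
H(w)=\begin{pmatrix}w_1&w_3\\w_3&w_2\end{pmatrix},\qquad
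\chi(H)=\ind_{\{H\prec0\}},\qquad \Dw(H)=\chi(H)\det H.
\]
Vectors carry the Euclidean norm and matrices the operator norm, so that
$0\le\Dw(H)\le\norm H^2$. For $m\in\R^3$ and $S\succeq0$, the expected peak
weight is
\[
\Kcal(m,S)=\E[\Dw(H(W))],\qquad W\sim\mathsf N_3(m,S).
\]

Let $X$ be a smooth Gaussian field on a Riemannian surface, and write its
covariant Hessian at $t$ as $H(W)$ in an orthonormal frame. Given
$\nabla X(t)=0$, the height and the Hessian have a Gaussian law
\begin{equation}\label{eq:joint}
\begin{pmatrix}X(t)\\W\end{pmatrix}\sim
\mathsf N_4\!\left(\begin{pmatrix}\bar\mu\\\bar m\end{pmatrix},
\begin{pmatrix}s^2&\iota^\top\\\iota&V\end{pmatrix}\right).
\end{equation}
Our $\iota$ and $V$ are the $\widetilde\iota$ and $\widetilde V$ of \citep{CYC}.
As there, the parameter $\theta=(\bar\mu,s^2,\bar m,\iota,V)$ ranges over
\[
\Theta=\{\theta:\ s^2>0,\ V\succ0,\ \iota^\top V^{-1}\iota\le s^2\},
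\]
and $\norm\theta$ is the Euclidean norm of its entries. We call $\theta$
singular if $\iota^\top V^{-1}\iota=s^2$. Conditioning \eqref{eq:joint} on the
height $x$ gives $W\sim\mathsf N_3(m_\theta(x),\Omega_\theta)$, where
\[
m_\theta(x)=\bar m+\frac{\iota}{s^2}(x-\bar\mu),\qquad
\Omega_\theta=V-\frac{\iota\iota^\top}{s^2}\succeq0.
\]
With $\varphi(\cdot\,;\bar\mu,s^2)$ the $\mathsf N(\bar\mu,s^2)$ density, define
\begin{equation}\label{eq:height}
\begin{gathered}
J_\theta(x)=\Kcal(m_\theta(x),\Omega_\theta),\qquad J_\theta=\Kcal(\bar m,V),\\
g_\theta(x)=\frac{\varphi(x;\bar\mu,s^2)}{J_\theta},\qquad
h_\theta(x)=g_\theta(x)J_\theta(x).
\end{gathered}
\end{equation}
Here $J_\theta>0$ because $V\succ0$, and $\int_\R h_\theta=1$ by the law of total
expectation. The function $h_\theta$ is the local peak height density of the
field \citep{ChengSchwartzman2015,CYC}. Everything below concerns the
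finite-dimensional objects \eqref{eq:height}.

\begin{remark}[Trace reduction]
Set $\tau=W_1+W_2$ and $\xi=((W_1-W_2)/2,W_3)^\top$. The eigenvalues of $H(W)$
are $\tau/2\pm\norm\xi$, and conditioning on $\tau$ gives
\[
\Kcal(m,S)=\E\Big[\ind_{\{\tau<0\}}\,
\E\big[(\tau^2/4-\norm\xi^2)_+\mid\tau\big]\Big].
\]
The outer expectation is a Gaussian integral, or a point evaluation if $\tau$ is
deterministic. These are the two formulas of \citep[Theorem~4.3]{CYC}, obtained
by the argument given there. We shall not need them.
\end{remark}

\section{Crossing the boundary of the negative definite cone}
\label{sec:lemmas}
For symmetric $2\times2$ matrices $Y$ and $Z$,
\begin{equation}\label{eq:split}
\Dw(Y+Z)-\Dw(Y)=\chi(Y)\{\tr(\adj(Y)Z)+\det Z\}+R,
\end{equation}
where $\adj(Y)$ is the adjugate, the braces contain $\det(Y+Z)-\det Y$, and
\[
R=\{\chi(Y+Z)-\chi(Y)\}\det(Y+Z).
\]
We bound $R$ by Weyl's inequality \citep[Section~4.3]{HornJohnson}: corresponding
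ordered eigenvalues of $Y$ and $Y+Z$ differ by at most $\norm Z$.

\begin{lemma}[Crossing term]
\label{lem:crossing}
With $r=\norm Z(|\tr Y|+2\norm Z)$,
\[
-\norm Z^2\le R\le r\,\ind_{\{|\det Y|\le r\}}.
\]
\end{lemma}
\begin{proof}
Suppose $R<0$. Negative definite matrices have positive determinant, so we must
have $\chi(Y)=1$, $\chi(Y+Z)=0$ and $\det(Y+Z)>0$. Hence $0\prec Y+Z\prec Z$, and
$-R=\det(Y+Z)\le\norm Z^2$.

Suppose $R>0$. Of the largest eigenvalue of $Y$ and that of $Y+Z$, exactly one
is negative, so both have modulus at most $\norm Z$. The other eigenvalue of $Y$
then has modulus at most $|\tr Y|+\norm Z$, and the other eigenvalue of $Y+Z$
has modulus at most $|\tr Y|+2\norm Z$. Thus $|\det Y|\le r$ and
$R=|\det(Y+Z)|\le r$.
\end{proof}

The threshold $r$ depends on $Y$ only through its trace. It therefore stays
fixed when $Y$ moves in a traceless direction, and the next lemma exploits this.

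\begin{lemma}[Small determinants]
\label{lem:smalldet}
Let $\theta\in\Theta$ with $V\succeq c_0I_3$, $c_0>0$, and let $Y=H(W)$ with
$W\sim\mathsf N_3(m,\Omega_\theta)$ for some $m\in\R^3$. If $Z$ is independent of
$Y$ and $r\ge0$ is a measurable function of $(\tr Y,Z)$, then
\[
\E\big[r\,\ind_{\{|\det Y|\le r\}}\big]\le2c_0^{-1/2}\,\E[r^{3/2}].
\]
\end{lemma}
\begin{proof}
The plane $\{e\in\R^3:e_1+e_2=0\}$ contains a vector $e$ with
$e^\top V^{-1}\iota=0$ and $e^\top V^{-1}e=1$. The vectors $V^{-1/2}e$ and
$V^{-1/2}\iota/s$ are orthogonal and have norm at most one, so the sum of their
outer products is at most $I_3$. Equivalently, $\Omega_\theta\succeq ee^\top$.
We may thus write
\[
Y=Y_0+\mathcal NH(e),\qquad\mathcal N\sim\mathsf N(0,1),
\]
with $Y_0$, $\mathcal N$ and $Z$ independent. Since $\tr H(e)=0$, conditioning on
$(Y_0,Z)$ fixes $r$. It also makes $\det Y=a-\kappa(\mathcal N-v)^2$ for constants
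$a$ and $v$, where
\[
\kappa=-\det H(e)=e_1^2+e_3^2\ge\norm e^2/2\ge c_0/2.
\]
The condition $|\det Y|\le r$ confines $(\mathcal N-v)^2$ to an interval of
length $2r/\kappa$, and hence $\mathcal N$ to a set of measure at most
$2\sqrt{2r/\kappa}\le4\sqrt{r/c_0}$. The standard normal density is less than
$1/2$, so the conditional probability is at most $2\sqrt{r/c_0}$. Multiply by $r$
and take expectations.
\end{proof}

\section{Stability of the height density}
\label{sec:stability}

\subsection{Total variation and uniform bounds}

\begin{theorem}[Stability; Cheng, Yu and Cao]
\label{thm:stability}
For every compact $\Theta_0\subset\Theta$ there is $L_0<\infty$ such that all
$\theta,\theta'\in\Theta_0$ satisfy
\begin{equation}\label{eq:main}
\norm{h_\theta-h_{\theta'}}_{L^1(\R)}+|J_\theta-J_{\theta'}|
\le L_0\norm{\theta-\theta'},\qquad
\norm{h_\theta-h_{\theta'}}_\infty\le L_0\norm{\theta-\theta'}^{3/4}.
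\end{equation}
These rates hold in particular along any sequence that converges in $\Theta$,
whether or not its limit is singular. Neither exponent can be increased.
\end{theorem}

\begin{proof}
We prove \eqref{eq:main} here and optimality in Proposition~\ref{prop:optimal}.
Put $\delta=\norm{\theta-\theta'}$ and $q=1+|x|$. The positive constants $C$ and
$c$ depend only on $\Theta_0$ and may change from line to line. Note that
$\delta\le C$.

The quantities $m_\theta(0)$, $\iota/s^2$, $\Omega_\theta$ and $J_\theta$ are
smooth on the open set $\{s^2>0,\ V\succ0\}$; for $J_\theta$, differentiate the
nondegenerate density of $\mathsf N_3(\bar m,V)$ under the integral sign. They
are therefore Lipschitz on $\Theta_0$, where also $J_\theta\ge c$ and
$V\succeq cI_3$. Moreover, $\varphi(x;\bar\mu,s^2)$ and its first derivatives in
$(\bar\mu,s^2)$ are bounded by $Ce^{-cx^2}$ on a compact rectangle containing the
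values of $(\bar\mu,s^2)$. Hence
\begin{equation}\label{eq:smooth}
\begin{aligned}
|J_\theta-J_{\theta'}|+\norm{\Omega_\theta-\Omega_{\theta'}}&\le C\delta,&
\norm{m_\theta(x)-m_{\theta'}(x)}&\le Cq\delta,\\
g_\theta(x)&\le Ce^{-cx^2},&
|g_\theta(x)-g_{\theta'}(x)|&\le C\delta e^{-cx^2}.
\end{aligned}
\end{equation}

\emph{Step 1: ordering the covariances.}
Let $u=\norm{\Omega_\theta-\Omega_{\theta'}}$, and obtain $\theta''$ from $\theta$
by replacing $V$ with $V+uI_3$. Then $\theta''\in\Theta$ lies within $C\delta$ of
both $\theta$ and $\theta'$, and $\Omega_{\theta''}=\Omega_\theta+uI_3$ dominates
both $\Omega_\theta$ and $\Omega_{\theta'}$. As a continuous function of
$(\theta,\theta')$, the parameter $\theta''$ stays in a fixed compact subset of
$\Theta$. After enlarging $\Theta_0$ by this set, the triangle inequality allows
us to assume that
\[
\Omega_{\theta'}\succeq\Omega_\theta.
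\]

\emph{Step 2: comparing the weights.}
Fix $x$. Let $Y=H(W)$ and $Z=H(U)$, with independent
\[
W\sim\mathsf N_3(m_\theta(x),\Omega_\theta),\qquad
U\sim\mathsf N_3\big(m_{\theta'}(x)-m_\theta(x),\ \Omega_{\theta'}-\Omega_\theta\big).
\]
Then $J_\theta(x)=\E[\Dw(Y)]$ and $J_{\theta'}(x)=\E[\Dw(Y+Z)]$. By
\eqref{eq:smooth}, for $0<p\le3$,
\[
\norm{\E Z}\le Cq\delta,\qquad
\E\norm Y^p\le Cq^p,\qquad \E\norm Z^p\le Cq^p\delta^{p/2}.
\]
Take expectations in \eqref{eq:split}. By independence, the first term on the
right has expectation of modulus at most
$2\,\E\norm Y\,\norm{\E Z}+\E\norm Z^2\le Cq^2\delta$.
Lemmas~\ref{lem:crossing} and~\ref{lem:smalldet} give
\[
\E R\ge-\E\norm Z^2\ge-Cq^2\delta,\qquad
\E R\le C\big(\E\norm Z^{3/2}\,\E\norm Y^{3/2}+\E\norm Z^3\big)
\le Cq^3\delta^{3/4}.
\]
Therefore
\begin{equation}\label{eq:weights}
-Cq^2\delta\le J_{\theta'}(x)-J_\theta(x)\le Cq^3\delta^{3/4}.
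\end{equation}

\emph{Step 3: conservation of mass.}
Write
\[
h_{\theta'}(x)-h_\theta(x)=g_{\theta'}(x)\{J_{\theta'}(x)-J_\theta(x)\}
+\{g_{\theta'}(x)-g_\theta(x)\}J_\theta(x).
\]
Since $0\le J_\theta(x)\le Cq^2$, the bounds \eqref{eq:smooth} and
\eqref{eq:weights} yield
\[
-C\delta e^{-cx^2}\le h_{\theta'}(x)-h_\theta(x)\le C\delta^{3/4}e^{-cx^2},
\qquad x\in\R.
\]
This contains the uniform estimate. Both densities integrate to one, so the left
inequality alone gives
\[
\norm{h_\theta-h_{\theta'}}_{L^1(\R)}
=2\int_\R\big(h_\theta(x)-h_{\theta'}(x)\big)_+\dd x\le C\delta.
\]
The bound on $|J_\theta-J_{\theta'}|$ is part of \eqref{eq:smooth}.
\end{proof}

\subsection{Optimality of the exponents}

\begin{proposition}[Lower bounds]
\label{prop:optimal}
(i) Let $\theta\in\Theta$, and let $\theta^a$ be obtained by replacing $\bar\mu$
with $\bar\mu+a$. There is $c>0$ such that
$\norm{h_{\theta^a}-h_\theta}_{L^1(\R)}\ge c\norm{\theta^a-\theta}$ for all small
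$a$.

(ii) Fix $V\succ0$ with $V_{11}=1$, let $\iota$ be minus its first column, and
put $\theta_\epsilon=(0,1+\epsilon,0,\iota,V)$ for $0\le\epsilon\le1$. These
parameters form a compact subset of $\Theta$, and for some $c>0$,
\[
\norm{h_{\theta_\epsilon}-h_{\theta_0}}_\infty\ge c\,\epsilon^{3/4}
=c\norm{\theta_\epsilon-\theta_0}^{3/4}.
\]
\end{proposition}
\begin{proof}
(i) Choose $k\ne0$ at which the characteristic function $\widehat h_\theta$ does
not vanish. Since $h_{\theta^a}(x)=h_\theta(x-a)$, the $L^1$ distance is at least
$|e^{\mathrm ika}-1|\,|\widehat h_\theta(k)|\ge c|a|$ for small $a$.

(ii) The parameter $\theta_\epsilon$ describes the Hessian entries
$W\sim\mathsf N_3(0,V)$ and the height $-W_1+\sqrt\epsilon\,\mathcal N$, with
$\mathcal N$ an independent standard normal variable. Condition on height zero.
Then $W_1\sim\mathsf N(0,\sigma^2)$ with $\sigma^2=\epsilon/(1+\epsilon)$. The law
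of $(W_2,W_3)$ given $W_1$ is unaffected; it is Gaussian, with a fixed
nondegenerate covariance and a mean linear in $W_1$.

For $\epsilon=0$ we have $W_1=0$, so $h_{\theta_0}(0)=0$. For $\epsilon>0$,
consider the event
\[
-2\sigma\le W_1\le-\sigma,\qquad-2\le W_2\le-1,\qquad W_3^2\le\sigma/2.
\]
The first condition has a fixed positive probability. On it, the conditional
density of $(W_2,W_3)$ is bounded below on $[-2,-1]\times[-1,1]$, uniformly in
$\epsilon$. The event thus has probability at least $c\sigma^{1/2}$, and
$\Dw(H(W))\ge\sigma/2$ on it. Hence $J_{\theta_\epsilon}(0)\ge c\sigma^{3/2}$.
Since $g_{\theta_\epsilon}(0)\ge c$ and $\sigma^2\ge\epsilon/2$, we obtain
$h_{\theta_\epsilon}(0)\ge c\,\epsilon^{3/4}$.
\end{proof}

\begin{remark}[A stationary example]
Let $F$ be the centered stationary planar field with covariance function
$\{\cos t_1+\cos(t_1+t_2)+\cos(t_1-t_2)\}/3$. It has unit variance, satisfies
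$\partial_1^2F=-F$, and has a nondegenerate gradient independent of its height
and Hessian. Its Hessian covariance $V$ has rows $(1,2/3,0)$, $(2/3,2/3,0)$ and
$(0,0,2/3)$. Adding the independent random constant $\sqrt\epsilon\,\mathcal N$
to $F$ realizes the parameters $\theta_\epsilon$ of part~(ii). Up to
normalization of the variance, this is the example of
\citep[Proposition~6.7]{CYC}.
\end{remark}

\section{Discussion}
\label{sec:discussion}
Dimension two was essential only for the upper bound in \eqref{eq:weights}. To
see this, let $n\ge2$ and $0\le k\le n$. For a symmetric $n\times n$ matrix $H$,
let $\chi_k(H)$ indicate that $H$ is nonsingular with exactly $k$ negative
eigenvalues. Define $\Theta$, $J_\theta$ and $h_\theta$ as in
Section~\ref{sec:regression}, with $W\in\R^{n(n+1)/2}$ and with the weight
$\Dw(H)=(-1)^k\chi_k(H)\det H$. Then $h_\theta$ is the height density of critical
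points of index $k$.

\begin{proposition}[Any index and dimension]
\label{prop:general}
The first inequality in \eqref{eq:main} holds for all $n\ge2$ and $0\le k\le n$.
For $n=2$, the second holds for every $k$.
\end{proposition}
\begin{proof}
The bounds \eqref{eq:smooth}, Step~1 and the coupling in Step~2 are unchanged,
and Step~3 needs only bounds polynomial in $q$. In place of \eqref{eq:split},
\[
\begin{split}
\Dw(Y+Z)-\Dw(Y)&=(-1)^k\chi_k(Y)\{\det(Y+Z)-\det Y\}+R,\\
R&=(-1)^k\{\chi_k(Y+Z)-\chi_k(Y)\}\det(Y+Z).
\end{split}
\]
Put $B=\norm Z^2(\norm Y+\norm Z)^{n-2}$, so that $\E B\le Cq^n\delta$. Since
$\det(Y+Z)-\det Y=\tr(\adj(Y)Z)+O(B)$, the first term has expectation
$O(q^n\delta)$.

If $R<0$, then $Y$ and $Y+Z$ are nonsingular, $Y$ has index $k$, and $Y+Z$ has a
different index of the same parity. At least two ordered eigenvalues have
therefore changed sign. By Weyl's inequality, these two eigenvalues of $Y+Z$
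have modulus at most $\norm Z$, so $R\ge-B$. Thus
$J_{\theta'}(x)-J_\theta(x)\ge-Cq^n\delta$, and Step~3 gives the first inequality.

If $n=2$ and $R>0$, then some ordered eigenvalue is of opposite sign in $Y$ and
$Y+Z$, or vanishes in one of them. The upper bound of Lemma~\ref{lem:crossing}
follows with this eigenvalue in place of the largest one, and
Lemma~\ref{lem:smalldet} applies as before.
\end{proof}

For $n=2$ this recovers the estimates for minima and saddles in
\citep[Remark~6.5]{CYC}. The rates for mean and covariance jets and for regional
counts in \citep[Corollary~6.4]{CYC} are deduced there from \eqref{eq:main}, and
that deduction is unaffected by the change of proof. We have not determined the
optimal uniform exponent for $n\ge3$.

\begin{thebibliography}{99}

\bibitem{AdlerTaylor2007}
R.~J. Adler and J.~E. Taylor.
\emph{Random Fields and Geometry}. Springer, New York, 2007.

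\bibitem{AnconaLetendre2021}
M.~Ancona and T.~Letendre.
Zeros of smooth stationary Gaussian processes.
\emph{Electron. J. Probab.} 26 (2021), no.~68, 1--81. arXiv:2007.03240.

\bibitem{AzaisWschebor2009}
J.-M. Aza\"is and M.~Wschebor.
\emph{Level Sets and Extrema of Random Processes and Fields}. Wiley, Hoboken, 2009.

\bibitem{CarberyWright2001}
A.~Carbery and J.~Wright.
Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\R^n$.
\emph{Math. Res. Lett.} 8 (2001), 233--248.

\bibitem{Cheng2025}
D.~Cheng.
On local maxima of smooth Gaussian nonstationary processes and stationary planar
fields with trends. arXiv:2307.01974.

\bibitem{ChengSchwartzman2015}
D.~Cheng and A.~Schwartzman.
Distribution of the height of local maxima of Gaussian random fields.
\emph{Extremes} 18 (2015), 213--240.

\bibitem{ChengSchwartzman2017}
D.~Cheng and A.~Schwartzman.
Multiple testing of local maxima for detection of peaks in random fields.
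\emph{Ann. Statist.} 45 (2017), 529--556.

\bibitem{ChengSchwartzman2018}
D.~Cheng and A.~Schwartzman.
Expected number and height distribution of critical points of smooth isotropic
Gaussian random fields. \emph{Bernoulli} 24 (2018), 3422--3446.

\bibitem{CYC}
D.~Cheng, Z.~Yu and G.~Cao.
Peak intensities of general Gaussian fields on Riemannian surfaces: trace
reduction, singular jet laws, and stability. arXiv:2611.39175, 2026.

\bibitem{HornJohnson}
R.~A. Horn and C.~R. Johnson.
\emph{Matrix Analysis}, 2nd edition. Cambridge University Press, 2013.

\bibitem{Nicolaescu2024}
L.~I. Nicolaescu.
A law of large numbers concerning the distribution of critical points of
isotropic Gaussian functions. arXiv:2408.14383, 2024.

\bibitem{Scheffe1947}
H.~Scheff\'e.
A useful convergence theorem for probability distributions.
\emph{Ann. Math. Statist.} 18 (1947), 434--438.

\end{thebibliography}
\end{document}
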